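\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Ai}{\mathsf{A}_{\infty}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\End}{\mathtt{End}}
\newcommand{\Ker}{\mathtt{Ker}}
\newcommand{\Tor}{\mathtt{Tor}}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\MOD}{\mathtt{MOD}_{\infty}}
\newcommand{\Ideals}{\mathtt{Ideals}}
\newcommand{\CM}{\mathtt{CM}}
\newcommand{\gr}{\mathtt{gr}\,}
\newcommand{\VV}{\boldsymbol{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tM}{\tilde{M}}

\begin{document}

\title{The Calogero-Moser Correspondence as an Equivalence of Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
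\maketitle

\section{Introduction}

An ideal $M$ of finite codimension in $k[x,y]$ is encoded by the finite-dimensional cyclic module $k[x,y]/M$. The same linear algebra describes the maps between such ideals. A homomorphism $M\to M'$ is multiplication by a polynomial $a$. A given $a$ occurs exactly when some linear map between the two quotients commutes with $x$ and $y$ and takes the class of $1$ to the class of $a$.

Let $k$ have characteristic zero, and consider instead the Weyl algebra $A_1=R/(w)$, where $R=k\langle x,y\rangle$ and $w=xy-yx-1$. By a theorem of Berest and Wilson \cite{BW1,BW2}, the isomorphism classes of nonzero right ideals of $A_1$ are parametrized by the Calogero-Moser spaces $\CC_n$. The bijection is equivariant for the group $G$ of automorphisms of $R$ fixing $w$. Berest and Chalykh \cite[Theorems 5 and 8]{BC} obtained it by embedding each ideal $M$ in an \emph{envelope}, a two-term complex $K\to V$ in which $V$ plays the role of $k[x,y]/M$. Their result concerns isomorphism classes, and there is an evident obstacle to extending it to maps: the ring $\End_{A_1}(M)$ has no nonzero finite-dimensional modules, so it cannot act on $V$. \emph{Can the homomorphisms between ideals, and their composition, nevertheless be read off from the Calogero-Moser matrices?} This problem of functoriality motivated \cite{BC}. It is shown there that homomorphisms extend to envelopes up to homotopy, and the existence of distinguished extensions is left open (see \cite[Section 9]{BC}).

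We answer the question by an explicit construction. A point of $\CC_n$ is represented by a datum $\VV=(V,i,j)$, where $V$ is a right $R$-module of dimension $n$, $i\in V$, $j\in V^*$, and $vw=-j(v)\,i$ for all $v\in V$. Put $\varepsilon(c):=j(ic)$ for $c\in R$. Let $\omega$ be the alternating form on the letters $x,y$ with $\omega(x,y)=1$. For a word $a$ and a letter $z$, set
\begin{equation}\label{grad}
\nabla_z a\,(v):=\sum_{a=a_1ta_2}\omega(t,z)\,j(va_2)\,a_1\ \in R ,
\end{equation}
where the sum runs over the occurrences of letters $t$ in $a$, and extend linearly in $a$. A \emph{morphism} $\VV\to\VV'$ is a pair $(a,\varphi)$, consisting of $a\in R$ and a linear map $\varphi:V\to V'$, such that
\begin{equation}\label{mor}
\varphi(i)=i'a ,\qquad \varphi(vz)-\varphi(v)z=i'\,\nabla_z a\,(v) ,\qquad j'\varphi(v)=j(va)
\end{equation}
for $v\in V$ and $z=x,y$. The map $\varphi$ is determined by $a$. The composite of $(a,\varphi)$ with a morphism $(b,\psi):\VV''\to\VV$ is $(a*b,\varphi\psi)$, where, for words,
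\begin{equation}\label{star}
a*b:=ab+\sum_{a=a_1ta_2}\ \sum_{b=b_1zb_2}\omega(t,z)\,\varepsilon(b_1a_2)\,a_1b_2 .
\end{equation}
Finally, call a polynomial \emph{null} for the pair $(\VV,\VV')$ if it lies in the span of the elements
\begin{equation}\label{null}
b\,w\,c+\varepsilon'(b)\,c+\varepsilon(c)\,b ,\qquad b,c\in R .
\end{equation}

\begin{theorem}\label{T1}
Formulas \eqref{mor} and \eqref{star} make the Calogero-Moser data into a category, in which the null polynomials form an ideal. The quotient is equivalent to the category $\Ideals(A_1)$ of nonzero right ideals with all $A_1$-linear maps. The equivalence is $G$-equivariant, $\sigma\in G$ acting on morphisms by $a\mapsto\sigma(a)$, and on isomorphism classes it induces the Calogero-Moser correspondence.
\end{theorem}

We prove this without restrictions on the rank, the characteristic or the coefficients. Our main result, Theorem~\ref{T4}, is an equivalence of this kind for the Weyl algebra over an arbitrary, possibly noncommutative, ring. It also applies to quantum Weyl algebras, to the algebras of Crawley-Boevey and Holland \cite{CBH}, and to deformed preprojective algebras of non-Dynkin quivers. We determine exactly which modules arise. Over a division ring they are all the finitely generated torsion-free ones. With coefficients in $A_{n-1}$ we obtain, in general coordinates, all finitely generated torsion-free modules over the $n$-th Weyl algebra and all homomorphisms between them.

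The open question of \cite{BC} then has an answer in two parts. There is an $\Ai$-functor of the kind anticipated there, given by a closed formula in terms of $x$ and $y$ (Theorem~\ref{T5}). On the other hand, no linear rule for extending homomorphisms to envelopes is $G$-invariant (Theorem~\ref{T6}). Invariance is recovered by keeping the null morphisms: the category defined by \eqref{mor} and \eqref{star} acts on the envelopes strictly and equivariantly.

The classification of objects has been extended to framed sheaves of higher rank \cite{KKO,BN}, to Kleinian singularities \cite{BGK,E} and to curves \cite{BN,BC2}. (Curves other than the affine line are not covered by our hypotheses.) Closest to our question is the work of Berest, Chalykh and Eshmatov \cite{BCE}, who realize the Calogero-Moser map by a functor on modules over a deformed preprojective algebra. In the commutative case, Gammelgaard \cite{Ga} has recently made the ADHM construction into a derived equivalence. In both, the morphisms of matrix data are intertwiners, which is the case of constant $a$ in \eqref{mor}. Between ideals of $A_1$ these give only isomorphisms and zero.

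The envelope that we use is that of \cite[Section 3.3]{BC}. The sum in \eqref{star} is the double bracket of Van den Bergh \cite{VdB}, contracted with $\varepsilon$. Equations \eqref{mor} may be read as the vanishing of the Hamiltonian vector field of $j(i'a)$ at the point $\VV\oplus\VV'$, in the spirit of the necklace Lie algebra of \cite{Gi,BL}. The proofs do not use this interpretation.

Sections 2 and 3 introduce the objects and the morphisms. Sections 4 and 5 contain the two main steps: the extension of homomorphisms and the existence of envelopes. The equivalence and the explicit formulas are derived in Section 6, and Section 7 returns to $\Ai$-modules.

\section{Calogero-Moser Data and Envelopes}

In this section we isolate the two properties of the relation $xy-yx-1$ on which everything depends, and we construct envelopes for any relation having them.

\subsection{Axioms}\label{axioms}
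Let $S$ be a ring, and let $E$ be an $S$-bimodule which is finitely generated and projective on either side. Modules are right modules. Unless stated otherwise, $\otimes$ and $\Hom$ are taken over $S$, and a ``map'' is an $S$-linear map. Let $R$ be the tensor algebra of $E$. Fix an element $w=w_2+w_1+w_0$ commuting with $S$, where $w_d\in E^{\otimes d}$, and write $w_2=\sum e_\lambda\otimes e^\lambda$. Put
$$
A:=R/(w) ,\qquad B=\bigoplus_{d\ge0}B_d:=R/(w_2) .
$$
The action $L\otimes E\to L$ on any $R$-module $L$ is denoted by $\mu$. To a map $\xi:U\otimes E\to U'$ we attach the map
$$
\xi^\flat:U\to U'\otimes E ,\qquad u\mapsto\sum\xi(u\otimes e_\lambda)\otimes e^\lambda .
$$
We assume throughout:
\begin{itemize}
\item \emph{Nondegeneracy:} for all $S$-modules $U$ and $U'$,
\begin{equation}\label{A1}
\flat:\Hom(U\otimes E,U')\to\Hom(U,U'\otimes E)\ \text{ is bijective.}
\end{equation}
\item \emph{Koszul property:} the right $S$-modules $B_d$ are projective, and for $d\ge0$
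\begin{equation}\label{A2}
0\to B_{d-1}\xrightarrow{\ \mu^\flat\ }B_d\otimes E\xrightarrow{\ \mu\ }B_{d+1}\to0\ \text{ is exact.}
\end{equation}
\end{itemize}
Here are the principal examples.

1. Let $S$ be any ring, $\hbar\in S$ a central element, $R=S\langle x,y\rangle$ with $x,y$ commuting with $S$, and $w=xy-yx-\hbar$. We write $A=\mathbb A_\hbar(S)$. Here $\xi^\flat(u)=\xi(u\otimes x)\otimes y-\xi(u\otimes y)\otimes x$, so \eqref{A1} is clear, and \eqref{A2} is the Koszul complex of $B=S[x,y]$. The $n$-th Weyl algebra is $A_n=\mathbb A_1(A_{n-1})$.

2. The axioms hold in the same way for $w=xy-qyx-\hbar$ over a field, with $q\ne0$.

3. Let $\Gamma\subset\mathrm{SL}_2(\mathbb C)$ be finite, $S=\mathbb C\Gamma$, $R=\mathbb C\langle x,y\rangle\rtimes\Gamma$, and $w=xy-yx-\tau$ with $\tau$ central in $S$. Then $B=\mathbb C[x,y]\rtimes\Gamma$, and $A$ is the algebra of \cite{CBH}.

4. Let $R$ be the path algebra of the double of a connected non-Dynkin quiver, and $w$ a deformed preprojective relation. Then \eqref{A1} is clear, and \eqref{A2} is the Koszul resolution of the preprojective algebra (see \cite{EE}).

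We will mostly use the axioms in the following form.

\begin{lemma}\label{L1}
Let $U$ be an $S$-module, $W$ a finitely generated projective $S$-module, and $d\ge0$.

$(a)$ If $\xi:U\otimes E\to W\otimes B_d$ satisfies $\mu\xi^\flat=0$, then $\xi(u\otimes e)=\eta(u)e$ for some map $\eta:U\to W\otimes B_{d-1}$.

$(b)$ Every map $U\to W\otimes B_{d+1}$ has the form $\mu\xi^\flat$.

$(c)$ No nonzero element of $W\otimes B$ is annihilated by $E$.
\end{lemma}

\begin{proof}
Tensoring \eqref{A2} with $W$ gives an exact sequence of projective modules, which therefore splits. In $(a)$, exactness gives $\xi^\flat=\mu^\flat\eta=(\mu(\eta\otimes1))^\flat$, and \eqref{A1} applies. In $(b)$, lift the given map through $\mu$ and use \eqref{A1}. Part $(c)$ follows from the injectivity of $\mu^\flat$.
\end{proof}

Given $R$-modules $U,L$ and a map $\xi:U\otimes E\to L$, let $L\oplus_\xi U$ be the $R$-module with action $(l,u)e=(le+\xi(u\otimes e),\,ue)$. Then $(l,u)w=(lw+\delta\xi(u),\,uw)$, where
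\begin{equation}\label{delta}
\delta\xi(u):=\sum\xi(u\otimes e_\lambda)\,e^\lambda+\sum\xi(ue_\lambda\otimes e^\lambda)+\xi(u\otimes w_1) .
\end{equation}
Suppose that $L$ is filtered and that $\xi$ takes values in $F_dL$, with symbol $\bar\xi:U\otimes E\to F_dL/F_{d-1}L$. Then \eqref{delta} shows that
\begin{equation}\label{symbol}
\delta\xi\ \text{ takes values in }F_{d+1}L\text{, with symbol }\mu\bar\xi^\flat .
\end{equation}
A map to $L$ is called \emph{bounded} if its image lies in some $F_dL$; the least such $d$ is its \emph{degree}.

\subsection{From data to envelopes}

\begin{definition}\label{D1}
A \emph{Calogero-Moser datum} $\VV=(V,W,i,j)$ consists of an $R$-module $V$ which is finitely presented over $S$, a finitely generated projective $S$-module $W$, and maps $i:W\to V$, $j:V\to W$, such that
$$
V=i(W)R \qquad\text{and}\qquad vw=-ij(v)\ \text{ for all }v\in V .
$$
\end{definition}

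For $A_1$ in characteristic zero the first condition is automatic, since $V/i(W)R$ is a finite-dimensional $A_1$-module. Thus the data with $W=k$ are those of the Introduction.

Given $\VV$, let $P:=W\otimes R$, and let $\pi:P\to V$ be the $R$-linear surjection extending $i$. Set
$$
\tM:=\Ker(\pi) ,\qquad \varepsilon:=j\pi ,\qquad \Delta(p):=pw+\varepsilon(p) ,\qquad J:=\Delta(P)R .
$$
Since $\pi\Delta=0$, we have $J\subseteq\tM$. Put
$$
K:=P/J ,\qquad M=H(\VV):=\tM/J .
$$
The induced map $K\to V$ is also denoted by $\pi$. It is the \emph{envelope} of its kernel $M$. For $u\in K$ we have $uw=-j\pi(u)$, so $M$ is an $A$-module. The degree filtration of $P$ induces filtrations on $K$ and $M$. Objects attached to a second datum $\VV'$ carry a prime.

\begin{lemma}\label{L2}
The natural map $W\otimes B\to\gr K$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $F_d=F_dP$. Put $J_d=0$ for $d\le1$, and $J_d=J_{d-1}+J_{d-1}E+\Delta(F_{d-2})$ for $d\ge2$. Then $J=\bigcup J_d$, and the image of $J_d$ in $W\otimes E^{\otimes d}$ is the kernel of the projection to $W\otimes B_d$. So it suffices to prove $J_d\cap F_{d-1}=J_{d-1}$. We use induction on $d$.

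Let $u+\Delta(p)\in F_{d-1}$, where $u\in J_{d-1}+J_{d-1}E$ and $p\in F_{d-2}$. The terms of degree $d$ show that $\mu^\flat$ kills the class of $p$ in $W\otimes B_{d-2}$. Hence this class is zero, and $p=p_1+p_2$ with $p_1\in J_{d-2}$ and $p_2\in F_{d-3}$. Now $\Delta(p_1)=p_1w\in J_{d-1}+J_{d-1}E$ and $\Delta(p_2)\in J_{d-1}$. Our element therefore lies in $J_{d-1}+(J_{d-1}E\cap F_{d-1})$.

By induction, $0\to J_{d-2}\to J_{d-1}\to W\otimes E^{\otimes(d-1)}$ is exact, and it remains so after tensoring with $E$. Thus $J_{d-1}E\cap F_{d-1}\subseteq J_{d-2}E\subseteq J_{d-1}$.
\end{proof}

We record three consequences.

1. We have $W\cap J=0$. So $W=F_0K$ and $Kw\subseteq W$. Fix a graded $S$-linear section of $P\to W\otimes B$, and call the elements of its image, and the maps with values in it, \emph{normal}. The normal elements project isomorphically onto $K$, with preservation of degree. For $\mathbb A_\hbar(S)$ we take the span of the elements $u\otimes x^ly^m$. The datum with $V=0$ and $W=S$ gives $\gr A=B$.

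2. By Lemma~\ref{L1}$(c)$, applied to the symbol of an element of maximal degree,
\begin{equation}\label{nobound}
\text{no $F_dK$ contains a nonzero $R$-submodule of $K$.}
\end{equation}

3. For large $s$ the map $F_sK\to V$ is onto. Its kernel $F_sM$ is then finitely generated over $S$, and $\gr M=W\otimes B$ in degrees greater than $s$.

\section{Morphisms}

We now define morphisms of data in a way that makes associativity and equivariance obvious. We then show that they are the solutions of a system of linear equations generalizing \eqref{mor}.

\subsection{Almost linear maps}
Let $U$ be either $V$ or $K$, let $q:P\to U$ be the projection, and let $L$ be an $R$-module. A map $T:P\to L$ is \emph{almost linear over $U$} if its restriction to $\Ker(q)$ is $R$-linear. Such a map determines a pair $a:W\to L$, $\xi:U\otimes E\to L$ by
\begin{equation}\label{rec}
a=T|_W ,\qquad T(pe)=T(p)e+\xi(q(p)\otimes e) .
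\end{equation}
Every pair $(a,\xi)$ arises from exactly one $T$: namely, $(T,q):P\to L\oplus_\xi U$ is the $R$-linear extension of $(a,q|_W)$. It follows that
\begin{equation}\label{key}
T\Delta(p)=T(p)w+\delta\xi(q(p))+a\,\varepsilon(p) .
\end{equation}
For example, any map $\eta:U\to L$ gives an almost linear map $\eta q$. Its pair is $(\eta q|_W,\partial\eta)$, where $\partial\eta(u\otimes e):=\eta(ue)-\eta(u)e$.

\begin{lemma}\label{L3}
Let $\VV,\VV'$ be two data. For each map $a:W\to P'$ there are unique maps $\nabla a:V\otimes E\to P'$ and $\langle a\rangle:V\to W'$ such that
\begin{equation}\label{nabla}
\delta(\nabla a)+aj=\langle a\rangle .
\end{equation}
If $a$ has degree $d$, then $\nabla a$ takes values in $F_{d-1}P'$.
\end{lemma}

\begin{proof}
For each $d\ge0$, the operator $\delta$ induces a map
$$
\Hom(V\otimes E,\,F_{d-1}P')\to\Hom(V,\,F_dP'/W') .
$$
By \eqref{delta} it is triangular with respect to the grading of $P'$, and its diagonal entries are the maps $\flat$. It is therefore bijective by \eqref{A1}. Since $W$ and $V\otimes E$ are finitely generated, all maps from them to $P'$ are bounded, and the lemma follows.
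\end{proof}

Let $T_a:P\to P'$ be the almost linear map over $V$ with pair $(a,\nabla a)$. It is additive in $a$, and \eqref{key} gives
\begin{equation}\label{comm}
T_a\Delta-\Delta'T_a=\langle a\rangle\pi-\varepsilon'T_a .
\end{equation}

\subsection{The category of Calogero-Moser data}

\begin{definition}\label{D2}
A \emph{morphism} $\VV\to\VV'$ is a map $T:P\to P'$ which restricts to an $R$-linear map $\tM\to\tM'$ and satisfies $T\Delta=\Delta'T$.
\end{definition}

Morphisms are closed under composition, so we obtain an additive category $\CM$. A morphism takes $J$ to $J'$. Hence it induces a map $K\to K'$ and an $A$-linear map $H(T):M\to M'$. This defines a functor
$$
H:\CM\to\Mod(A) .
$$
We call $T$ \emph{null} if $T(\tM)\subseteq J'$. The null morphisms form an ideal $\NN$.

\begin{proposition}\label{P1}
Every morphism is of the form $T_a$ for a unique $a:W\to P'$. For a given $a$, the following are equivalent:

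$(a)$ $T_a$ is a morphism;

$(b)$ there is a map $\varphi:V\to V'$ such that
\begin{equation}\label{eqs}
\varphi\, i=\pi'a ,\qquad \partial\varphi=\pi'\,\nabla a ,\qquad j'\varphi=\langle a\rangle ;
\end{equation}

$(c)$ $T_a(\tM)\subseteq\tM'$ and $T_a(J)\subseteq J'$.
\end{proposition}

\begin{proof}
A morphism $T$ is almost linear over $V$; let $(a,\xi)$ be its pair. By \eqref{key}, the equation $T\Delta=\Delta'T$ says that $(\delta\xi+aj)\pi=\varepsilon'T$. So $\delta\xi+aj$ takes values in $W'$, and $\xi=\nabla a$ by Lemma~\ref{L3}.

The inclusion $T_a(\tM)\subseteq\tM'$ holds if and only if $\pi'T_a=\varphi\pi$ for some $\varphi$. Both sides are almost linear over $V$, and comparing their pairs gives the first two equations of \eqref{eqs}. When these hold, the right-hand side of \eqref{comm} is $(\langle a\rangle-j'\varphi)\pi$. This proves $(a)\Leftrightarrow(b)$. We have already noted that $(a)\Rightarrow(c)$. If $(c)$ holds, then \eqref{comm} takes values in $J'\cap W'=0$, which gives $(a)$.
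\end{proof}

If $a$ has degree zero, then $\nabla a=0$ and $\langle a\rangle=aj$. In this case \eqref{eqs} says that $\varphi$ is $R$-linear, $\varphi i=i'a$ and $j'\varphi=aj$. These are the usual morphisms of matrix data, and we call them \emph{strict}.

\subsection{$G$-equivariance}\label{Gact}
Let $G$ be the group of automorphisms of $R$ which fix $w$ and every element of $S$. For $\sigma\in G$, let $L^\sigma$ denote the module $L$ with action twisted by $\sigma^{-1}$, and put $\VV^\sigma:=(V^\sigma,W,i,j)$. We also write $\sigma$ for the map $1\otimes\sigma$ on $P$.

The maps $\pi$ and $\Delta$ of the datum $\VV^\sigma$ are $\pi\sigma^{-1}$ and $\sigma\Delta\sigma^{-1}$. Therefore $T\mapsto\sigma T\sigma^{-1}$ defines an action of $G$ on $\CM$ which preserves $\NN$. Restricting to $W$, we see that it is given by $a\mapsto\sigma a$. Moreover, $\sigma$ maps the envelope of $\VV$ isomorphically onto that of $\VV^\sigma$. It induces isomorphisms of $A$-modules $H(\VV)^\sigma\cong H(\VV^\sigma)$, natural in $\VV$ and compatible with multiplication in $G$. Thus $H$ is $G$-equivariant.

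\section{Extension of Homomorphisms}

The aim of this section is to show that $H$ is full, and to single out one morphism over each homomorphism.

\begin{theorem}\label{T2}
For every $f\in\Hom_A(M,M')$ there is a unique normal map $a:W\to P'$ such that $T_a$ is a morphism and $H(T_a)=f$. If $a$ has degree $d$, then $f$ raises the filtration by $d$, and the induced map $\gr M\to\gr M'$ is the restriction of the $B$-linear extension of the symbol $\bar a:W\to W'\otimes B_d$.
\end{theorem}

Write $\bar T_a:P\to K'$ for the reduction of $T_a$ modulo $J'$. Call a map $T:P\to K'$ \emph{admissible} if it is almost linear over $K$, both members of its pair $(u,\xi)$ are bounded, and $T\Delta(P)\subseteq W'$. The maps $\bar T_a$ are admissible by \eqref{comm}. So are the bounded maps $\eta:K\to K'$, regarded as maps on $P$.

\begin{lemma}\label{L4}
Every admissible map has the form $\bar T_a+\eta$, with $a$ normal and $\eta:K\to K'$ bounded.
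\end{lemma}

\begin{proof}
Choose $d$ such that $u$ takes values in $F_dK'$ and $\xi$ in $F_{d-1}K'$. We use induction on $d\ge0$. Let $a$ be the normal lift of $u$. By Lemma~\ref{L3}, subtracting $\bar T_a$ preserves the bound on $\xi$, so we may assume that $u=0$. If $d=0$, then also $\xi=0$, and $T=0$.

Let $d\ge1$. Since $T\Delta(P)$ and $K'w$ lie in $W'$, formula \eqref{key} shows that $\delta\xi$ takes values in $W'=F_0K'$. By \eqref{symbol}, the symbol of $\xi$ in degree $d-1$ satisfies $\mu\bar\xi^\flat=0$. Lemma~\ref{L1}$(a)$, followed by normal lifting, gives a map $\eta:K\to F_{d-2}K'$ with
$$
\xi(p\otimes e)\equiv\eta(p)e \pmod{F_{d-2}K'} ,\qquad p\in K,\ e\in E .
$$
Both members of the pair $(\eta|_W,\ \xi+\partial\eta)$ of $T+\eta$ take values in $F_{d-2}K'$. The induction hypothesis applies to $T+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $s$ so that $F_sK\to V$ is onto. Then $M$ maps onto the projective $S$-module $K/F_sK$. Hence there is an $S$-submodule $C\subseteq M$ with $K=F_sK\oplus C$ and $M=F_sM\oplus C$. Define $T:K\to K'$ to be $f$ on $C$ and zero on $F_sK$.

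On $M$ the difference $f-T$ has the finitely generated image $f(F_sM)$, so it is bounded. The element $T(pe)-T(p)e$ equals $(T-f)(pe)$ for $p\in C$, and it lies in the finitely generated module $T(F_{s+1}K)$ for $p\in F_sK$. Thus $T$, regarded as a map on $P$, is admissible. By Lemma~\ref{L4}, $T=\bar T_a+\eta$ with $a$ normal and $\eta$ bounded.

Regard $f$ as a map $\tM\to K'$. Then $f-\bar T_a=(f-T)+\eta$ is both $R$-linear and bounded on $\tM$, so it is zero by \eqref{nobound}. In particular, $T_a(\tM)\subseteq\tM'$ and $T_a(J)\subseteq J'$. By Proposition~\ref{P1}, $T_a$ is a morphism, and $H(T_a)=f$.

If $a$ has degree $d$, then $\nabla a$ has smaller degree, and the assertion about symbols follows from the recursion \eqref{rec}. If $a$ is normal and nonzero, then $\bar a\ne0$. By Lemma~\ref{L1}$(c)$, the extension of $\bar a$ is nonzero in every degree. Since $\gr M=W\otimes B$ in large degrees, $H(T_a)\ne0$. This proves uniqueness.
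\end{proof}

\begin{corollary}\label{C1}
Suppose that $B$ is a domain and $W=W'=S$. Then every isomorphism $M\cong M'$ comes from a unique strict isomorphism $\VV\cong\VV'$.
\end{corollary}

\begin{proof}
Let $a$ and $b$ be the normal maps attached to an isomorphism and its inverse. The product of their symbols is nonzero, so their degrees add up to zero. Hence $T_a$ and $T_b$ are strict, and they are mutually inverse by the uniqueness in Theorem~\ref{T2}.
\end{proof}

\section{Existence}

In this section we determine which modules have envelopes. The first step is an algebraic form of the elementary transformations of vector bundles along the line at infinity. The second step corrects an approximate action degree by degree, an idea that we take from \cite[Section 6.2]{BC}.

\begin{definition}\label{D3}
An $A$-module $M$ is \emph{projective at infinity} if it has an increasing exhaustive filtration by finitely generated $S$-submodules $F_dM$, defined for large $d$ and satisfying $(F_dM)E\subseteq F_{d+1}M$, such that:
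\begin{itemize}
\item in large degrees, $\gr M$ is isomorphic to a finite sum $\bigoplus_g W_g\otimes B(-g)$, where the $W_g$ are finitely generated projective $S$-modules;
\item no $F_dM$ contains a nonzero $A$-submodule.
\end{itemize}
Here $B(-g)$ is the free module with generator in degree $g$.
\end{definition}

\begin{theorem}\label{T3}
An $A$-module is isomorphic to $H(\VV)$ for some datum $\VV$ if and only if it is projective at infinity.
\end{theorem}

The necessity was observed after Lemma~\ref{L2}. The next two subsections prove the sufficiency.

\subsection{Choosing the filtration}

\begin{lemma}\label{L5}
Let $Q'=W\otimes B(-h)$ and $Q''=\bigoplus_{g\ge h}W_g\otimes B(-g)$, with $W$ and $W_g$ finitely generated projective. Then every exact sequence $0\to Q'_{\ge m}\to Q\to Q''_{\ge m}\to0$ of graded $B$-modules splits.
\end{lemma}

\begin{proof}
If $m\le h$, then $Q''_{\ge m}=Q''$ is projective. So it suffices, for $m>h$, to extend the sequence to degree $m-1$. Put $Q_{m-1}:=\Ker(\mu:Q_m\otimes E\to Q_{m+1})$. By \eqref{A2}, the corresponding kernels for $Q'$ and $Q''$ are $Q'_{m-1}$ and $Q''_{m-1}$, and $Q'_m\otimes E\to Q'_{m+1}$ is onto. The Snake Lemma gives an exact sequence $0\to Q'_{m-1}\to Q_{m-1}\to Q''_{m-1}\to0$.

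By \eqref{A1}, the inclusion of $Q_{m-1}$ in $Q_m\otimes E$ equals $\mu^\flat$ for a unique map $\mu:Q_{m-1}\otimes E\to Q_m$. This action is compatible with those on $Q'$ and $Q''$, because $\flat$ is natural. It is annihilated by $w_2$, because $\mu\mu^\flat=0$.
\end{proof}

Let $M$ be projective at infinity, and suppose that more than one $W_g$ is nonzero. Let $g$ be the least such index. In large degrees write $\gr M=(W_g\otimes B(-g))\oplus Q''$, and let $F'_dM$ be the preimage of $Q''_d$ in $F_dM$. The inclusions $F'_{d-1}M\subseteq F_{d-1}M\subseteq F'_dM$ give, in large degrees, an exact sequence
$$
0\to W_g\otimes B(-g-1)\to\mathtt{gr}'M\to Q''\to0 .
$$
It splits by Lemma~\ref{L5}. So the new filtration satisfies Definition~\ref{D3}, and the difference between the largest and the least index has dropped by one. Repeating this and renumbering, we may assume that $\gr M=W\otimes B$ in all degrees greater than some $N\ge0$.

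\subsection{Constructing the envelope}
Let $K$ be the $S$-module $W\otimes B$, filtered by degree. Choose $S$-module complements $C_d$ to $F_{d-1}M$ in $F_dM$ for $d>N$. Define $r:M\to K$ to be zero on $F_NM$ and the given isomorphism $C_d\cong W\otimes B_d$ on $C_d$. Make $K$ an $R$-module by letting $E$ act as in $W\otimes B$ on $F_NK$, and by $r(m)e:=r(me)$ for $m\in C_d$. Then
\begin{equation}\label{grK}
\gr K=W\otimes B\ \text{ as a graded $R$-module.}
\end{equation}
Put $\rho(m\otimes e):=r(me)-r(m)e$. The map $(r,1):M\to K\oplus_\rho M$ is $R$-linear and $Mw=0$, so
\begin{equation}\label{rho}
\delta\rho(m)=-r(m)w .
\end{equation}
Consider the condition
\begin{equation}\label{Cs}
\rho(M\otimes E)\subseteq F_sK \qquad\text{and}\qquad Kw\subseteq F_{s+1}K .
\end{equation}
It holds for $s=N+1$: the first inclusion by construction, and the second by \eqref{rho} and $K=F_NK+r(M)$. Suppose that it holds for some $s$ with $0\le s\le N+1$. We will modify the action and $r$ so that it holds for $s-1$, preserving \eqref{grK}.

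The map $u\mapsto uw$ has a symbol $K\to W\otimes B_{s+1}$, which vanishes on $F_{s-1}K$ by \eqref{grK}. By Lemma~\ref{L1}$(b)$ it equals $\mu\theta^\flat$ for some
$$
\theta:(K/F_{s-1}K)\otimes E\to W\otimes B_s\subseteq K .
$$
Replace the action $ue$ by $ue-\theta(u\otimes e)$. Since $\theta(F_dK\otimes E)\subseteq F_dK$ for all $d$, this preserves \eqref{grK}. Modulo $F_sK$ it changes $uw$ by $-\mu\theta^\flat(u)$ and does not change $\rho$. So now $Kw\subseteq F_sK$.

By \eqref{rho} and \eqref{symbol}, the symbol of $\rho$ in degree $s$ now satisfies $\mu\bar\rho^\flat=0$. By Lemma~\ref{L1}$(a)$, $\bar\rho(m\otimes e)=\eta(m)e$ for some $\eta:M\to W\otimes B_{s-1}$. Replacing $r$ by $r+\eta$ replaces $\rho$ by $\rho+\partial\eta$, which takes values in $F_{s-1}K$. This completes the step.

When we reach $s=-1$, the map $r$ is $R$-linear and $Kw\subseteq W$. All corrections to $r$ took values in $F_NK$, so $r$ still induces an isomorphism $M/F_NM\cong K/F_NK$. Its kernel is a submodule contained in $F_NM$, and hence is zero. Its cokernel $V=F_NK/r(F_NM)$ is finitely presented over $S$. The map $u\mapsto-uw$ vanishes on $r(M)$ and so defines $j:V\to W$. Let $i:W\to V$ be the natural map.

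By \eqref{grK}, $W$ generates $K$. Thus $\VV=(V,W,i,j)$ is a Calogero-Moser datum. The $R$-linear surjection $P\to K$ kills $\Delta(P)$, and the induced map $P/J\to K$ is an isomorphism by Lemma~\ref{L2} and \eqref{grK}. Hence $M\cong H(\VV)$, which proves Theorem~\ref{T3}. \qed

\section{The Calogero-Moser Correspondence}

We now assemble the main theorem and show that it applies to all the modules of interest. Then we specialize to the Weyl relation and derive the formulas of the Introduction.

\subsection{The equivalence}

\begin{theorem}\label{T4}
Under the axioms \eqref{A1} and \eqref{A2}, the functor $H$ is a $G$-equivariant equivalence from $\CM/\NN$ to the full subcategory of $\Mod(A)$ consisting of modules that are projective at infinity. Moreover:

$(a)$ If $S$ is semisimple and $B$ is right Noetherian, this subcategory contains all finitely generated submodules of free $A$-modules.

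$(b)$ If $A=\mathbb A_\hbar(S)$ for a division ring $S$, it is the category of all finitely generated torsion-free modules, and the rank of $H(\VV)$ is $\dim_SW$.

$(c)$ Let $A$ be the $n$-th Weyl algebra over an infinite field $k$, and let finitely many finitely generated torsion-free $A$-modules be given. For a general symplectic basis $x,y,z_1,\dots,z_{2n-2}$ of the span of the generators, they all belong to this subcategory, where $A=\mathbb A_1(S)$ and $S\cong A_{n-1}$ is generated by the $z_t$.
\end{theorem}

Part $(a)$ covers all right ideals and all finitely generated projective modules in Examples 2 and 3 of Section~\ref{axioms}, for all values of the parameters. In $(c)$, ``general'' refers to a dense open subset of $\mathrm{Sp}_{2n}$, which depends on the given modules.

\begin{proof}
The first assertion combines Theorems~\ref{T2} and~\ref{T3} with Section~\ref{Gact}.

$(a)$ Give $M\subseteq A^r$ the induced filtration, so that $\gr M\subseteq B^r$. The second condition of Definition~\ref{D3} follows from \eqref{nobound}. Let $Q/\gr M$ be the largest graded submodule of $B^r/\gr M$ that is finitely generated over $S$; it exists since $B$ is Noetherian. Then $Q=\gr M$ in large degrees, and no nonzero element of $C:=B^r/Q$ is annihilated by $E$.

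The sequences \eqref{A2} form a projective resolution of the left $B$-module $S$. Therefore
$$
\Tor_1^B(Q,S)=\Tor_2^B(C,S)=\Ker(\mu^\flat:C\to C\otimes E) .
$$
By \eqref{A1} this kernel is annihilated by $E$, so it is zero. Choose a graded $S$-module complement $\bigoplus W_g$ to $QE$ in $Q$. By the graded Nakayama Lemma, $\bigoplus W_g\otimes B(-g)\to Q$ is an isomorphism.

$(b)$ Here $A$ and $B$ are Noetherian domains. Every finitely generated torsion-free module embeds in a free one, so $(a)$ applies. Conversely, $\gr H(\VV)$ is a submodule of finite codimension in $W\otimes B$. Hence $H(\VV)$ is finitely generated and torsion-free, and its Hilbert function shows that its rank is $\dim_SW$.

$(c)$ It suffices to treat one module $M$. Let $r$ be its rank. Embed $M$ in $A^r$, and let $M_d$ be the filtration induced by the Bernstein filtration. The associated graded module $\bar M$ is torsion-free of rank at most $r$ over a polynomial ring in $2n$ variables. Its sheaf on $\mathbb P^{2n-1}$ is locally free outside a closed subset of codimension at least two, which a general line avoids. The group $\mathrm{Sp}_{2n}$ has a dense orbit on the lines, and its $k$-points are dense. So for a general symplectic basis the sheaf is locally free along the line $z_1=\dots=z_{2n-2}=0$. By Grothendieck's splitting theorem, $U:=\bar M/\sum\bar Mz_t$ then agrees in large degrees with a free graded $k[x,y]$-module of rank at most $r$.

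Put $F_dM:=M_d\,S$. Since $M_{d-1}+\sum M_{d-1}z_t\subseteq F_{d-1}M$, there is a surjection of graded $S[x,y]$-modules
$$
U\otimes_kS\to\bigoplus_dF_dM/F_{d-1}M .
$$
We claim that it is injective in large degrees. If not, its kernel contains a shifted copy of $S[x,y]$, because this ring is a domain. The rank of $F_dM$ over $S$ is then at most $(r-1)d^2/2+O(d)$. But $M$ contains a copy of $A^r$, so this rank is at least $rd^2/2-O(d)$. The claim follows, and with it the first condition of Definition~\ref{D3}. The second holds because a nonzero submodule of $M$ contains a copy of $A$, which has infinite rank over $S$.
\end{proof}

\subsection{Explicit formulas}
Let $A=\mathbb A_\hbar(S)$. A map $W\to P'$ is a noncommutative polynomial with coefficients in $\Hom(W,W')$, that is, a sum of terms $\alpha\otimes a$ with $a$ a word in $x$ and $y$. For a word $c$, define $\varepsilon(c)\in\End(W)$ by $u\mapsto j(i(u)c)$.

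\begin{proposition}\label{P2}
For $\alpha\in\Hom(W,W')$, a word $a$ and a letter $z$, we have
\begin{equation}\label{expl}
\begin{aligned}
\nabla(\alpha\otimes a)(v\otimes z)&=\sum_{a=a_1ta_2}\omega(t,z)\,\alpha j(va_2)\otimes a_1 ,\\
\langle\alpha\otimes a\rangle(v)&=\alpha j(va) .
\end{aligned}
\end{equation}
The null morphisms $\VV\to\VV'$ correspond exactly to the sums of polynomials
\begin{equation}\label{nu}
\nu=\alpha\otimes bwc+\varepsilon'(b)\,\alpha\otimes c+\alpha\,\varepsilon(c)\otimes b ,
\end{equation}
where $b$ and $c$ are words. Moreover, $\bar T_\nu=\eta\pi$, where $\eta:V\to K'$ is given by $\eta(v)=\alpha j(vc)\otimes b$.
\end{proposition}

\begin{proof}
Let $\xi_z(v)$ be the sum in \eqref{expl}. By \eqref{delta},
$$
\delta\xi(v)=\xi_x(v)y-\xi_y(v)x+\xi_y(vx)-\xi_x(vy) .
$$
Whether $t=x$ or $t=y$, the occurrence $a=a_1ta_2$ contributes
$$
\alpha j(vta_2)\otimes a_1-\alpha j(va_2)\otimes a_1t
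$$
to this expression. The sum telescopes to $\alpha j(va)\otimes1-\alpha j(v)\otimes a$. This is \eqref{nabla}, so \eqref{expl} follows from the uniqueness in Lemma~\ref{L3}.

Next, $\nu(u)=\Delta'(\alpha u\otimes b)\,c+\alpha\varepsilon(c)u\otimes b$, which equals $\eta i(u)$ in $K'$. We compute $\nabla\nu$ modulo $J'$ by \eqref{expl}, sorting the occurrences of $t$ into three kinds.
\begin{itemize}
\item If $b=b_1tb_2$, the first and third terms of $\nu$ cancel, because $j(vb_2wc)=-\varepsilon(c)j(vb_2)$.
\item If $c=c_1tc_2$, the first and second terms give $\omega(t,z)\,\Delta'(\alpha j(vc_2)\otimes b)\,c_1$, which lies in $J'$.
\item The letters of $w$ give $\alpha j(vzc)\otimes b-\alpha j(vc)\otimes bz=\partial\eta(v\otimes z)$.
\end{itemize}
Thus $\bar T_\nu$ and $\eta\pi$ have the same pair, and so coincide. In particular $T_\nu(\tM)\subseteq J'$, and $T_\nu$ is a null morphism by Proposition~\ref{P1}$(c)$.

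Finally, modulo the elements \eqref{nu} we may replace $yx$ by $xy$ in any word, at the cost of terms of lower degree. So every polynomial is congruent to a normal one. A normal null morphism is zero by Theorem~\ref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $S=k$, $\hbar=1$, and the data with $W=k$. By \eqref{expl}, equations \eqref{eqs} become \eqref{mor}. The polynomial of the composite $T_aT_b$ is $T_a(b)$, and the recursion \eqref{rec} gives $T_a(b)=a*b$. The polynomials \eqref{nu} become \eqref{null}. The equivalence and its equivariance now follow from Theorem~\ref{T4}$(b)$. By Corollary~\ref{C1}, two data are isomorphic in the quotient category exactly when they are strictly isomorphic. The module $H(\VV)$ is the one assigned to $\VV$ in \cite[Section 3.3 and Theorem 5]{BC}.
\end{proof}

\begin{example}
Take the point of $\CC_1$ at which $x$ and $y$ act by zero, so that $\varepsilon$ is the constant term. The endomorphisms of this datum are the polynomials without linear term, and the product of two nonempty words is
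$$
a_1t*zb_2=a_1tzb_2+\omega(t,z)\,a_1b_2 .
$$
The null polynomials are spanned by $xy-yx+1$, $(xy-yx)c$, $b(xy-yx)$ and $bwc$, for nonempty words $b,c$. With $\theta=xy$, we find $x^2*y^2=\theta*\theta+3\theta$ in $\End_{A_1}(M)$, whereas $x^2y^2=\theta^2+\theta$ in $A_1$.
\end{example}

\section{Functoriality of $\Ai$-Envelopes}

In this section $k$ is algebraically closed of characteristic zero, $A=A_1$ and $W=k$, as in \cite{BC}. There, passing to envelopes gives a functor $\Theta$ from $\Ideals(A)$ to the derived category of $\Ai$-modules. The last remark of \cite[Section 9]{BC} asks for distinguished extensions of homomorphisms, in the form of a natural $\Ai$-functor $\tilde\Theta$ lifting $\Theta$ to the DG-category $\MOD(A)$. Some lifting exists for formal reasons; the issue is how canonical it can be.

\subsection{An explicit lifting}
The complex $K\to V$, placed in degrees $0$ and $1$, becomes the $\Ai$-envelope of \cite[Section 3.3]{BC} when $x^ly^m\in A$ acts as the same word in $R$. A linear map $K\to K'$ which restricts to an $A$-linear map $M\to M'$ determines a map of complexes, and this is the first component of a unique $\Ai$-morphism. Indeed, its failure to commute with the action vanishes on $M$, and so defines the second component $V\otimes A\to K'$; then \cite[Lemma 2]{BC} applies.

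For reasons of degree, the complex of morphisms between two envelopes in $\MOD(A)$ vanishes below degree $-1$, and in degree $-1$ it is $\Hom_k(V,K')$. The differential sends $\eta$ to the $\Ai$-morphism determined by $\eta\pi$, so it is injective in that degree.

Let $\CM^{\mathrm{dg}}$ be the DG-category with the morphisms of data in degree $0$, the null morphisms in degree $-1$, and the inclusion as differential. The endomorphism algebra of the datum $V=0$ is the DG-algebra $RwR\oplus R$ of \cite[Section 8]{BC}. For each ideal choose an envelope, and let $a(f)$ be the normal polynomial attached to a homomorphism $f$ by Theorem~\ref{T2}.

\begin{theorem}\label{T5}
The functor $H:\CM^{\mathrm{dg}}\to\Ideals(A)$ is a quasi-equivalence. The maps $\bar T_a:K\to K'$ define a strict DG-functor $\CM^{\mathrm{dg}}\to\MOD(A)$, and they commute with the action of $G$. The formulas
$$
\tilde\Theta_1(f)=\bar T_{a(f)} ,\qquad \tilde\Theta_2(f,g)\,\pi=\bar T_{a(fg)-a(f)*a(g)} ,\qquad \tilde\Theta_m=0\ \ (m\ge3)
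$$
define a unital $\Ai$-functor $\tilde\Theta:\Ideals(A)\to\MOD(A)$ which induces $\Theta$.
\end{theorem}

Thus $f$ extends to $K=R/J$ by $b\mapsto a(f)*b$, and the homotopies $\tilde\Theta_2$ are sums of the maps $\eta$ of Proposition~\ref{P2}.

\begin{proof}
The first assertion is Theorem~\ref{T1}. The maps $\bar T_a$ respect composition, and they commute with $G$ by Section~\ref{Gact}. If $a$ is null, then $\bar T_a=\eta\pi$ for a unique $\eta$, which defines the functor in degree $-1$. Since the differential is injective there, the identities in degree $-1$ follow from those in degree $0$.

For $\tilde\Theta$, the identity with two arguments is the definition of $\tilde\Theta_2$. The identity with three arguments lies in degree $-1$, and after applying the differential it reduces to the associativity of composition. The remaining identities lie in degrees below $-1$. We have $a(1)=1$, and $\tilde\Theta_1(f)$ extends $f$. So $\tilde\Theta$ is unital and induces $\Theta$.
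\end{proof}

\subsection{Non-existence of invariant liftings}
The lifting $\tilde\Theta$ depends on $x$ and $y$ through normal ordering. We show that some such choice is unavoidable. Let $G_{\VV}$ be the group of all $\sigma\in G$ with $\VV^\sigma=\VV$. It acts on $K$, preserves $M$, and acts trivially on $V$. It acts by conjugation on $\End_k(K)$ and on $D:=\End_A(M)$. The first component of a $G$-invariant lifting would in particular give a map of the kind excluded by the next theorem.

\begin{theorem}\label{T6}
If $n=\dim V\ge2$, there is no $G_{\VV}$-equivariant linear map $s:D\to\End_k(K)$ such that $s(f)|_M=f$ for all $f$. If $n=1$, there is no such map with $s(1)=1$.
\end{theorem}

\begin{proof}
We first construct one-parameter subgroups of $G_{\VV}$. Let $\ell$ be a nonzero linear form in $x,y$, and choose a linear form $\ell'$ with $\ell\ell'-\ell'\ell=xy-yx$. For $m>n$, choose a monic polynomial $h$ of degree $m$ whose derivative $h'$ is divisible by the characteristic polynomial of $\ell$ on $V$. Let $\zeta$ be the locally nilpotent derivation of $R$ with $\zeta(\ell)=0$ and $\zeta(\ell')=h'(\ell)$. Then $\sigma_c:=\exp(c\zeta)$ lies in $G_{\VV}$ for all $c\in k$. Hence $\zeta$ acts on $K$ and preserves $M$. It raises degrees by at most $m-2$, and it induces $m\ell^{m-1}\partial/\partial\ell'$ on $\gr K=k[x,y]$.

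On $A$, the derivation $\zeta$ is the commutator with $h(\ell)$. Therefore
$$
\hat h(u):=\zeta(u)+u\,h(\ell)
$$
is an $A$-linear endomorphism of $M$. Its symbol is $\ell^m$.

We claim that every $G_{\VV}$-invariant linear functional $\tau$ on $D$ is zero. If $f\in D$ has polynomial $a$, then $\sigma_cf\sigma_c^{-1}$ has polynomial $\sigma_c(a)$. So it depends polynomially on $c$, and its linear coefficient is $[\zeta,f]=[\hat h,f]$. Thus $\hat h$ belongs to
$$
D_0:=\{g\in D:\ \tau([g,D])=0\} .
$$
This is a subalgebra, since $[g_1g_2,f]=[g_1,g_2f]+[g_2,fg_1]$. By Theorem~\ref{T2}, symbols embed $\gr D$ in $k[x,y]$. For each $m>n$ the powers $\ell^m$ span the forms of degree $m$. Hence $D_0$ has finite codimension in $D$.

The set $I=\{g\in D_0:Dg\subseteq D_0\}$ is a left ideal of $D$. It is the kernel of the right action of $D_0$ on $D/D_0$, so it has finite codimension. But $D$ is Morita equivalent to $A$, and so has no nonzero finite-dimensional modules. Hence $I=D$, and $\tau$ is a trace. By Morita invariance, $D/[D,D]\cong A/[A,A]=0$. This proves the claim.

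Now suppose that $s$ exists. Each $s(f)$ induces an operator on $V=K/M$. As functions of $f$, its matrix entries are invariant functionals on $D$, so they vanish. In particular, $s(1)$ is an equivariant projection of $K$ onto $M$, which settles the case $n=1$. The kernel of $s(1)$ maps isomorphically and equivariantly onto $V$, so it consists of $G_{\VV}$-fixed vectors. A fixed vector is killed by all the derivations $\zeta$. Taking $\ell=x$ and $\ell=y$, we see that its symbol is constant, so it lies in $F_0K=k$. Hence $n\le1$, which proves the first assertion.
\end{proof}

\end{document}
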